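\documentclass[a4paper,11pt,oneside,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\makeatletter
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\,\,}
\renewcommand\section{\@startsection{section}{1}{\z@}{-2ex \@plus -1ex \@minus -.2ex}{2.3ex \@plus.2ex}{\centering\large\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dto}{\stackrel{\scriptscriptstyle d}{\Rightarrow}}
\newcommand{\disas}{\stackrel{\scriptscriptstyle d}{=}}
\newcommand{\ee}{\widehat\eta}
\newcommand{\tail}{\overline\nu}
\newcommand{\Y}{Y^{(t)}}
\newcommand{\DD}{{\mathcal D}[0,\infty)}
\newcommand{\J}{\mathrm{J}_1}
\newcommand{\cond}[1]{{\rm (S#1)}}

\begin{document}

\title{A Short Proof of the Weak Convergence of\\ Subordinators to Extremal Processes}
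\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a driftless subordinator $(X_t)_{t\ge0}$ whose L\'evy tail grows logarithmically at zero, Kella and L\"opker proved that $(z\wedge(-t\log X_{ts}))_{s\ge0}$ converges weakly, in Skorohod's $\J_1$ topology, to a truncated extremal process as $t\downarrow0$. A short proof of this theorem is given. All the processes are built from one planar Poisson process, and a single two-sided estimate shows that these versions converge almost surely, uniformly on bounded time intervals.
\end{abstract}

\section{Introduction}
Following the study of the powers $X_t^{-t}$ of positive random variables in \cite{BE}, it was proved in \cite{BLS} that for a driftless subordinator $(X_t)_{t\ge0}$ the variable $-t\log X_t$ has a nondegenerate limit law as $t\downarrow0$ exactly when the L\'evy tail is asymptotic to a positive multiple of $\log(1/x)$ at zero. In \cite{KL} this was raised to a functional limit theorem: truncated at any level $z>0$, the process $(-t\log X_{ts})_{s\ge0}$ converges weakly to a truncated \emph{extremal process}. The proof there verifies the Feller property, identifies a core, establishes uniform convergence of the generators by a series of integral estimates and then applies the approximation theorems of \cite{EK}. The underlying fact, that a sum with slowly varying tails behaves like its largest term, goes back to \cite{Darling} and, in functional form, to \cite{Kasahara}. The closest later work is \cite{MS}, where general slowly varying L\'evy tails and trimmed subordinators are treated through finite dimensional distributions and tightness, under an additional almost sure hypothesis on the ratio of the process to its largest jump. Related limit theorems are obtained by convergence of point processes in \cite{BGS} and, for large times, by generators in \cite{FY}.

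We will prove the theorem of \cite{KL} by comparing sample paths, so that no generators, tightness criteria or preliminary limit theorems are needed. The hypotheses are reviewed in Section~2. In Section~3 the extremal process is written as the running minimum of a planar Poisson process, as in \cite{Pickands}. In Section~4 the subordinator is written, on every time scale, as a sum over the same points, using the inverse L\'evy tail as in \cite{FK}. This sum is bounded below by its largest term and above by the estimate which shows that $\ell^p$ norms tend to the maximum norm. Both representations are classical, and so is the idea of proving a weak limit theorem by working with fixed Poisson points. It appears in \cite{LWZ} for stable limits of sums; see also \cite{KM} for the ratio of a subordinator to its largest jumps at a single time, and \cite{GKM} for couplings of L\'evy processes with their small time stable limits. The contribution of this note is the observation that these tools yield the whole theorem of \cite{KL} in a few lines.

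\section{Setup and review}
Throughout, $(X_t)_{t\ge0}$ is a subordinator with $X_0=0$, no drift and L\'evy measure $\nu$ on $(0,\infty)$. Thus $\int(1\wedge x)\,\nu(dx)<\infty$ and
\begin{equation}\label{eq:laplace}
\E e^{-\lambda X_t}=e^{-t\varphi(\lambda)},\qquad
\varphi(\lambda)=\int_0^\infty(1-e^{-\lambda x})\,\nu(dx),\qquad \lambda\ge0 .
\end{equation}
We put $\tail(x)=\nu(x,\infty)$ and $-\log 0=\infty$. The symbols $\wedge$, $\disas$ and $\dto$ stand for minimum, equality in law and weak convergence, $E_\gamma$ is exponential with rate $\gamma$, and $\DD$ is the space of real c\`adl\`ag functions on $[0,\infty)$.

The hypotheses of the main theorem are those listed in the next result, which is Theorem~3.1 of \cite{BLS} written for $-t\log X_t$ in place of $X_t^{-t}$.

\begin{theorem}\label{t1}
For a nondegenerate random variable $Z$ with distribution function $F$, conditions \cond1--\cond3 are equivalent:
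\begin{enumerate}\setlength{\itemsep}{0ex}
\item[\cond1] $-t\log X_t\dto Z$ as $t\downarrow0$.
\item[\cond2] $t\varphi(e^{u/t})\to-\log(1-F(u))$ as $t\downarrow0$, whenever $F$ is continuous at $u$.
\item[\cond3] There is a $\gamma\in(0,\infty)$ such that $-t\log X_t\dto E_\gamma$ as $t\downarrow0$.
\end{enumerate}
For a given $\gamma\in(0,\infty)$, conditions \cond4--\cond7 are equivalent:
\begin{enumerate}\setlength{\itemsep}{0ex}
\item[\cond4] $-t\log X_t\dto E_\gamma$ as $t\downarrow0$.
\item[\cond5] $\varphi(\lambda)/\log\lambda\to\gamma$ as $\lambda\to\infty$.
\item[\cond6] $\log\PP(X_1\le x)/\log x\to\gamma$ as $x\downarrow0$.
\item[\cond7] $\tail(x)/\log(1/x)\to\gamma$ as $x\downarrow0$.
\end{enumerate}
\end{theorem}

Hence each of the seven conditions gives \cond7 for some $\gamma\in(0,\infty)$, and we keep this $\gamma$ fixed from now on. We make no other use of Theorem~\ref{t1}. The generator estimates in \cite{KL} start from \cond7 as well.

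\section{The extremal process}\label{sec:extremal}
The extremal process $(\ee_s)_{s>0}$ with parameter $\gamma$ (see \cite{Dwass} and Section~4.3 of \cite{Resnick}) is the c\`adl\`ag process such that, for $0=s_0<s_1<\dots<s_n$,
\begin{equation}\label{eq:fidi}
(\ee_{s_k})_{1\le k\le n}\disas
\Bigg(\bigwedge_{j=1}^k\frac{Z_j}{\gamma(s_j-s_{j-1})}\Bigg)_{1\le k\le n},
\end{equation}
where $Z_1,Z_2,\ldots$ are independent exponential variables with rate one.

To construct it, let $\{(S_i,U_i)\}$ be a Poisson point process on $(0,\infty)^2$ with intensity $\gamma\,ds\,du$. After removing a null set, every bounded rectangle contains finitely many points and every strip $(0,s]\times(0,\infty)$, $s>0$, contains at least one. Therefore the minimum
\begin{equation}\label{eq:min}
\ee_s=\min\{U_i:S_i\le s\},\qquad s>0,
\end{equation}
is attained, lies in $(0,\infty)$, and is nonincreasing and right continuous in $s$. The minima of the $U_i$ over the disjoint strips $\{s_{j-1}<S_i\le s_j\}$ are independent, and the $j$th exceeds $x$ with probability $e^{-\gamma(s_j-s_{j-1})x}$. So \eqref{eq:fidi} holds, and we work with the version \eqref{eq:min}. For $z\in(0,\infty)$ set $\ee_0=\infty$ and
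\begin{equation}\label{eq:eta}
\eta_s=z\wedge\ee_s,\qquad s\ge0 .
\end{equation}
On an interval $[0,T]$ this process depends only on the finitely many points in $(0,T]\times(0,z]$. Its paths are thus step functions in $\DD$, with $\eta_0=z$.

We will also need Campbell's formulas (Section~3.2 of \cite{Kingman}): for Borel $f\ge0$,
\begin{align}
\E\sum_i f(S_i,U_i)&=\gamma\int_0^\infty\!\!\int_0^\infty f(s,u)\,ds\,du,\label{eq:mean}\\
\E\exp\Big(-\sum_i f(S_i,U_i)\Big)&=\exp\Big(-\gamma\int_0^\infty\!\!\int_0^\infty(1-e^{-f(s,u)})\,ds\,du\Big).\label{eq:exp}
\end{align}

\section{Convergence in $\boldsymbol{\DD}$}
With the points of Section~\ref{sec:extremal} define, for $v>0$, $t>0$ and $s\ge0$,
\begin{equation}\label{eq:Y}
h(v)=\inf\{x>0:\tail(x)\le\gamma v\},\qquad
\Y_s=\sum_{i:\,S_i\le s}h(U_i/t).
\end{equation}
The first assertion below is the main theorem of \cite{KL}, and it will be deduced from the second.

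\begin{theorem}\label{t2}
Let $z\in(0,\infty)$ and assume any one of the conditions of Theorem~\ref{t1}. Then, with $\eta$ as in \eqref{eq:eta},
\begin{equation}\label{eq:weak}
(z\wedge(-t\log X_{ts}))_{s\ge0}\dto(\eta_s)_{s\ge0}
\end{equation}
in $(\DD,\J_1)$ as $t\downarrow0$. Moreover, $(\Y_s)_{s\ge0}\disas(X_{ts})_{s\ge0}$ for each $t>0$ and, almost surely, for every $T>0$,
\begin{equation}\label{eq:strong}
\lim_{t\downarrow0}\ \sup_{0\le s\le T}\big|z\wedge(-t\log\Y_s)-\eta_s\big|=0 .
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{lem} below records two direct consequences of the definition of $h$. The first is the stated equality in law. The second is that for each $\epsilon\in(0,1/2)$ there is a $v_\epsilon>0$ with
\begin{equation}\label{eq:h}
e^{-(1+\epsilon)v}\le h(v)\le e^{-(1-\epsilon)v},\qquad v\ge v_\epsilon .
\end{equation}

It is enough to prove \eqref{eq:strong} almost surely for each integer $T\ge1$. By \eqref{eq:mean}, the positive variable
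\[
W=\sum_{i:\,S_i\le T}e^{-U_i}
\]
has mean $\gamma T$, so it is almost surely finite. Fix a realization with $W<\infty$, fix $\epsilon\in(0,1/2)$, and let $t>0$ be so small that
\[
t\le\epsilon,\qquad t\log W\le\epsilon,\qquad tv_\epsilon\le\ee_T .
\]
Let $0<s\le T$. Every point with $S_i\le s$ satisfies $U_i\ge\ee_s\ge\ee_T\ge tv_\epsilon$. Hence \eqref{eq:h} applies to every term of $\Y_s$, and
\[
h(U_i/t)\le e^{-(1-2\epsilon)U_i/t}\,e^{-\epsilon U_i/t}\le e^{-(1-2\epsilon)\ee_s/t}\,e^{-U_i}.
\]
Summing over these points, one of which has $U_i=\ee_s$, we obtain
\begin{equation}\label{eq:key}
e^{-(1+\epsilon)\ee_s/t}\le h(\ee_s/t)\le\Y_s\le W e^{-(1-2\epsilon)\ee_s/t},
\end{equation}
and therefore
\begin{equation}\label{eq:log}
(1-2\epsilon)\ee_s-\epsilon\le-t\log\Y_s\le(1+\epsilon)\ee_s,\qquad 0<s\le T.
\end{equation}
Since also $(1-2\epsilon)z-\epsilon\le z\le(1+\epsilon)z$, taking minima gives
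\[
(1-2\epsilon)\eta_s-\epsilon\le z\wedge(-t\log\Y_s)\le(1+\epsilon)\eta_s .
\]
This holds at $s=0$ too, where both processes equal $z$. As $0<\eta_s\le z$, the supremum in \eqref{eq:strong} is at most $(2z+1)\epsilon$ for all small $t$, and \eqref{eq:strong} follows.

Uniform convergence on bounded intervals implies $\J_1$ convergence (take the identity as time change), and almost sure convergence implies weak convergence. Thus \eqref{eq:strong} and the equality in law give \eqref{eq:weak}.
\end{proof}

\begin{lemma}\label{lem}
For each $t>0$, $(\Y_s)_{s\ge0}$ and $(X_{ts})_{s\ge0}$ have the same law on $\DD$. Under \cond7, for each $\epsilon\in(0,1/2)$ there is a $v_\epsilon>0$ for which \eqref{eq:h} holds.
\end{lemma}

\begin{proof}
The function $\tail$ is nonincreasing, right continuous and vanishes at infinity. Hence $h$ is finite and nonincreasing, and for $x,v>0$,
\begin{equation}\label{eq:inverse}
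h(v)>x\quad\Longleftrightarrow\quad\gamma v<\tail(x).
\end{equation}
In particular $\{u>0:h(u/t)>x\}$ has length $t\tail(x)/\gamma$. That is, the image of $\gamma\,du$ under $u\mapsto h(u/t)$ equals $t\nu$ on $(0,\infty)$. By \eqref{eq:exp}, for $0\le r<s$ and $\lambda>0$,
\[
\E\exp\Big(-\lambda\sum_{i:\,r<S_i\le s}h(U_i/t)\Big)=e^{-(s-r)t\varphi(\lambda)} .
\]
Letting $\lambda\downarrow0$ shows that $\Y_s$ is almost surely finite, and by monotonicity in $s$ and $t$ one null set serves for all $s$ and $t$. The paths of $\Y$ are nondecreasing and, by dominated convergence, right continuous. Its increments are independent, being sums over disjoint strips, and by \eqref{eq:laplace} they are distributed like those of $(X_{ts})_{s\ge0}$. This proves the first claim.

By \cond7, $\tail(e^{-cv})/v\to c\gamma$ as $v\to\infty$, for each $c>0$. So for all large $v$,
\[
\tail(e^{-(1-\epsilon)v})\le\gamma v<\tail(e^{-(1+\epsilon)v}),
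\]
and \eqref{eq:inverse} turns this into \eqref{eq:h}.
\end{proof}

\begin{remark}
The truncation at $z$ matters only near $s=0$. For $0<\delta<T$ we have $\ee_s\le\ee_\delta<\infty$ on $[\delta,T]$, so \eqref{eq:log} shows that, almost surely, $-t\log\Y_s\to\ee_s$ uniformly on $[\delta,T]$. In particular, the finite dimensional distributions of $(-t\log X_{ts})_{s>0}$ converge to those in \eqref{eq:fidi}, which is the other limit theorem of \cite{KL}.
\end{remark}

\end{document}
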